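\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cris}{Cris}
\DeclareMathOperator{\BCris}{BCris}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\pr}{pr}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FSmAlg}{\mathrm{FSmAlg}}
\newcommand{\PFSmAlg}{\mathrm{PFSmAlg}}
\newcommand{\SmAlg}{\mathrm{SmAlg}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\fSm}{\mathrm{FSm}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\bc}{\mathrm{BC}}
\newcommand{\op}{\mathrm{op}}
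\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Crystalline cohomology beyond divided powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in each degree, the ideals $I$ for which integral $p$-adic de Rham cohomology is a functor of the reduction modulo $I$. The condition is weaker than the existence of divided powers. We also find the optimal denominator of the Berthelot--Ogus isomorphism for every degree and every ramification index.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the amount of divided powers that crystalline cohomology really needs. We begin with the most familiar case. Let $V$ be a complete discrete valuation ring of characteristic zero with uniformizer $\pi$, perfect residue field $k$ of characteristic $p>0$ and absolute ramification index $e$. Put $W=W(k)$. If $e\le p-1$, the ideal $(\pi)$ has divided powers, and the de Rham cohomology of a smooth formal $V$-scheme $X$ is a functor of the special fibre $X_k$. For arbitrary $e$ and proper $X$ there remains the rational isomorphism of Berthelot and Ogus \cite[\S 2]{BO},
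\[
\rho\colon H^d_\dR(X/V)[1/p]\xrightarrow{\sim} H^d_\cris(X_k/W)\otimes_W V[1/p].
\]

Kerz and Tamme \cite{KT} explain the integral statement by homotopies. Lifts of a smooth algebra are unique up to coherent homotopies, parametrized by the formal simplices $T_0+\dots+T_m=\pi$, and divided powers provide a Poincar\'e lemma for all these simplices at once. Our starting point is that a class of degree $d$ only sees simplices of dimension $m\le d$. The relevant integrals are
\begin{equation}\label{eq:dirichlet}
\int T^\beta\,\dd T_1\cdots \dd T_m=\frac{\beta!}{N!}\,\pi^N,\qquad \beta\in\N^{m+1},\quad N=|\beta|+m .
\end{equation}
For $m\le d$ the power of $p$ in the denominator has exponent at most
\[
\nu_d(N)=\sum_{j\ge 1}\min\bigl(d,\lfloor N/p^j\rfloor\bigr),
\]
which grows only logarithmically in $N$. We show that these denominators are the only obstruction, and that they do occur.

\begin{thm}\label{thm:dvr}
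Let $d\ge 1$.
\begin{enumerate}
\item The functor $X\mapsto H^d_\dR(X/V)$ on smooth formal $V$-schemes factors through $X\mapsto X_k$ if and only if $e\le p-1$, or $e=p$ and $d<p$. In this case there is a natural isomorphism
\[
H^d_\dR(X/V)\cong H^d_\cris(X_k/W)\otimes_W V .
\]
\item For any $e$, the least $\kappa\ge 0$ such that $\pi^\kappa\rho$ and $\pi^\kappa\rho^{-1}$ respect the integral lattices for all smooth proper $X$ is
\[
\kappa=\max_{N\ge 0}\,\bigl(e\,\nu_d(N)-N\bigr).
\]
It is attained by a projective scheme of relative dimension $d$.
\end{enumerate}
\end{thm}

Now let $R$ be any $p$-adically complete, $p$-torsion free ring, let $I\subset R$ be any ideal containing a power of $p$, and put $\overline R=R/I$. We say that a functor on the category $\fSm_R$ of smooth $p$-adic formal $R$-schemes \emph{descends to $\overline R$} if, up to isomorphism, it factors through the reduction functor $\fSm_R\to\Sm_{\overline R}$, $X\mapsto\overline X$.

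\begin{thm}\label{thm:descent}
For $d\ge 1$ the following are equivalent.
\begin{enumerate}
\item We have $x^n\in n!\,R$ for all $x\in I$ and all $n\le pd$.
\item The functor $X\mapsto R\Gamma(X,\tau^{\le d}\Omega^*_X)$, with values in the derived $\infty$-category $\D(R)$, descends to $\overline R$.
\item The functor $X\mapsto H^d_\dR(X/R)$, with values in $R$-modules, descends to $\overline R$.
\end{enumerate}
\end{thm}

In relative dimension at most $d$ the functor in (2) is the whole de Rham cohomology. Kerz and Tamme assume that $I$ is a PD-ideal generated by a non-zero divisor. This forces $R$ to be $p$-torsion free and implies (1) for all $d$, and we recover their functor in Proposition~\ref{prop:berthelot}. For a valuation ring of rank one with $v(p)=1$, condition (1) reads
\[
v(x)\ge \frac1p+\dots+\frac1{p^l},\qquad\text{where } p^{l-1}\le d<p^l .
\]
So the classical bound $1/(p-1)$ appears only in the limit $d\to\infty$.

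Suppose next that $I$ is an \emph{ideal of definition}, by which we mean that it is finitely generated and defines the $p$-adic topology. Without assuming (1) we construct functors $\Cris_d\colon \Sm_{\overline R}^\op\to\D(R)$. For $X,Y\in\fSm_R$ they attach to each morphism $f\colon\overline X\to\overline Y$ a map
\[
f^*\colon H^d_\dR(Y/R)[1/p]\to H^d_\dR(X/R)[1/p].
\]
Let $F_d(R,I)\subset R[1/p]$ be the $R$-module generated by the products $\prod_i x_i^{N_i}/p^{\nu_{r_i}(N_i)}$ with $x_i\in I$ and $\sum_i r_i\le d$.

\begin{thm}\label{thm:denominators}
Let $I$ be an ideal of definition and $d\ge1$. For $c\in R$ the following are equivalent.
\begin{enumerate}
\item We have $c\,F_d(R,I)\subset R$.
\item For all $X$, $Y$ and $f$, the map $cf^*$ is induced by an $R$-linear map $H^d_\dR(Y/R)\to H^d_\dR(X/R)$.
\item The map $cf^*$ sends the image of $H^d_\dR(Y/R)$ into the image of $H^d_\dR(X/R)$ whenever $X$ and $Y$ are projective of relative dimension $d$ and $f$ is an isomorphism.
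\end{enumerate}
\end{thm}

We only treat trivial coefficients. Our proof of the implication (3)$\Rightarrow$(1) in Theorem~\ref{thm:descent} uses a non-proper scheme. For projective schemes the optimality that we prove is that of Theorem~\ref{thm:denominators}, which concerns the canonical maps $f^*$.

The closest earlier results for $e\ge p$ rely on the Frobenius. With $n=\lceil\log_p(e/(p-1))\rceil$, the method of \cite{BO} bounds the denominator of $\rho$ by $p^{nd}$. Abhinandan and Youcis \cite[Thm.~A]{AY} obtain an integral isomorphism, also with coefficients, between $n$-fold Frobenius twisted versions of the two sides, and Binda and Saito \cite{BS} prove a twisted logarithmic analog. Theorem~\ref{thm:dvr} concerns the untwisted groups, and $\kappa<end$ for all $e\ge p$. For affine schemes, integral functoriality on cohomology groups by means of a single homotopy goes back to Monsky and Washnitzer \cite{MW}, see also \cite{DZB}. Our complexes consist of power series of logarithmic growth in the sense of Dwork; a rational cohomology theory built from such series is due to Bambozzi, Chiarellotto and Vanni \cite{BCV}. The range $n\le pd$ should be compared with Katz's bound for the nilpotence of the Gauss--Manin connection \cite{Katz}.

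\medskip

\noindent\textbf{Notation.} We write $v_p$ for the $p$-adic valuation and $[m]=\{0,\dots,m\}$. For a multi-index $\beta$ we put $|\beta|=\sum\beta_i$ and $\beta!=\prod\beta_i!$. Differential forms are continuous and relative to $R$. Projective $R$-schemes are identified with their $p$-adic completions.

\section{Truncated divided powers}\label{sec:truncated}

\begin{lem}\label{lem:nu}
Let $r,r',N,N'\ge0$.
\begin{enumerate}
\item We have $\nu_r(N)\le v_p(N!)$, with equality if $N\le pr$. For $N\ge1$ we have $\nu_r(N)\le r\log_pN$.
\item We have $\nu_r(N)+\nu_{r'}(N')\le\nu_{r+r'}(N+N')$.
\item There are $a,a'\ge0$ with $a+a'=r$ and
\[
\nu_r(N+N')\le v_p\tbinom{N+N'}{N}+\nu_a(N)+\nu_{a'}(N').
\]
\item For $N\ge1$ we have $\nu_r(N)\le\nu_r(N-1)+v_p(N)\le\nu_{r+1}(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1), (2) and (4) are checked term by term, using that $v_p(N!)=\sum_j\lfloor N/p^j\rfloor$ and that $\lfloor N/p^j\rfloor-\lfloor (N-1)/p^j\rfloor$ is $1$ if $p^j\mid N$ and $0$ otherwise.

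For (3) put $s_j=\lfloor N/p^j\rfloor$ and $s'_j=\lfloor N'/p^j\rfloor$. The points $(s_j,s'_j)$ form a chain for the product order on $\N^2$. A maximal chain through them contains a point $(a,a')$ with $a+a'=r$. As this point is comparable with each $(s_j,s_j')$, we have
\[
\min(r,s_j+s'_j)=\min(a,s_j)+\min(a',s'_j).
\]
It remains to note that the non-negative integers $\lfloor (N+N')/p^j\rfloor-s_j-s'_j$ add up to $v_p\binom{N+N'}{N}$.
\end{proof}

The next lemma relates $\nu$ to the integrals \eqref{eq:dirichlet}.

\begin{lem}\label{lem:periods}
\leavevmode
\begin{enumerate}
\item For $\beta\in\N^{m+1}$ and $N=|\beta|+m$ we have $v_p(N!/\beta!)\le\nu_m(N)$.
\item For $r,N\ge1$ there are $1\le m\le r$ and $\beta\in\N^{m+1}$ such that $N'=|\beta|+m$ satisfies $N'\le N$ and $v_p(N'!/\beta!)=\nu_r(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The valuation is the sum over $j\ge1$ of the terms
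\[
\lfloor N/p^j\rfloor-\sum_i\lfloor\beta_i/p^j\rfloor=\Bigl\lfloor\Bigl(m+\sum_i(\beta_i\bmod p^j)\Bigr)\big/p^j\Bigr\rfloor .
\]
The left side is at most $\lfloor N/p^j\rfloor$ and the right side is at most $m$.

(2) Put $m=\min(r,N)$, so that $\nu_m(N)=\nu_r(N)$. Choose $s\ge 0$ with $mp^s\le N<mp^{s+1}$ and write $\lfloor N/p^s\rfloor=t_1+\dots+t_m$ with $1\le t_i\le p$. Let $\beta_0=0$ and $\beta_i=p^st_i-1$ for $i\ge1$. Then $N'=p^s\lfloor N/p^s\rfloor$. The $j$-th term of $v_p(N'!/\beta!)$ is $m$ for $j\le s$ and $\lfloor N/p^j\rfloor$ for $j>s$. In both cases it equals $\min(m,\lfloor N/p^j\rfloor)$.
\end{proof}

\begin{defn}
Let $B$ be a $p$-torsion free $\Z_p$-algebra and $J\subset B$ an ideal. For $r,n\in\Z$ let $F_r^n(B,J)\subset B[1/p]$ be the $B$-module generated by the finite products
\begin{equation}\label{eq:generators}
\prod_i\frac{x_i^{N_i}}{p^{\nu_{r_i}(N_i)}},\qquad x_i\in J,\quad r_i,N_i\ge0,\quad\sum_i r_i\le r,\quad\sum_i N_i\ge n .
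\end{equation}
We write $F_r=F_r^0$.
\end{defn}

Thus $F_r=0$ for $r<0$, $F_0^n=J^n$ for $n\ge0$, and $F_r^nF_{r'}^{n'}\subset F_{r+r'}^{n+n'}$. The union of the $F_r$ is the subring generated by $B$ and the divided powers of $J$. Lemma~\ref{lem:nu}(2) gives the estimate
\begin{equation}\label{eq:estimate}
F_r^n(B,J)\subset\sum_{N\ge n}p^{-\nu_r(N)}J^N\qquad(n\ge 0).
\end{equation}

\begin{lem}\label{lem:generators}
If $S$ is a set of generators of $J$, then $F_r^n(B,J)$ is generated by those products \eqref{eq:generators} in which the $x_i$ are distinct elements of $S$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nu}(3), each term in the binomial expansion of $(x+y)^N/p^{\nu_r(N)}$ is a $\Z_p$-multiple of an element $x^iy^{N-i}/p^{\nu_a(i)+\nu_{a'}(N-i)}$ with $a+a'=r$. So we may take the $x_i$ in $S$. Repeated elements are merged by Lemma~\ref{lem:nu}(2).
\end{proof}

\begin{lem}\label{lem:criterion}
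For $d\ge1$ we have $F_d(B,J)=B$ if and only if $x^n\in n!\,B$ for all $x\in J$ and $n\le pd$.
\end{lem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:nu}(1). Assume that it holds, and let $q=p^l$ be the power of $p$ with $d<q\le pd$. For $N=sq+t$ with $0\le t<q$, the element $x^N$ is divisible by $(q!)^s\,t!$, which has valuation $\sum_{j=1}^l\lfloor N/p^j\rfloor$. We claim that this sum is at least $\nu_d(N)$. This is clear if $M=\lfloor N/(pq)\rfloor$ is zero. Otherwise the terms of $\nu_d(N)$ with $j=1$ or $j>l$ add up to at most
\[
d+M+v_p(M!)\le(q-1)+(2M-1)\le qM\le\lfloor N/p\rfloor .\qedhere
\]
\end{proof}

\section{Lifting smooth algebras}\label{sec:lifting}

Let $R$ be $p$-adically complete and $p$-torsion free. From now on $I$ is an ideal of definition, unless we say otherwise. Let $\FSmAlg_R$ be the category of $p$-adic completions of smooth $R$-algebras. Every object of the category $\SmAlg_{\overline R}$ of smooth $\overline R$-algebras has the form $\overline A=A/IA$ with $A\in\FSmAlg_R$ \cite[Tag 07M8]{Stacks}. We use the category of \cite[Def.~5.1]{KT}, with $I$ in place of $(\pi)$.

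\begin{defn}
An object of $\PFSmAlg_R$ is an $R$-algebra $B$ together with a finitely generated ideal $J\supset IB$, subject to two conditions: for the $J$-adic topology $B$ is complete and formally smooth over $R$, and $B/J$ lies in $\SmAlg_{\overline R}$. Morphisms are $R$-algebra maps respecting the ideals. We write $\bc(B,J)=B/J$, and we call a morphism a \emph{weak equivalence} if $\bc$ sends it to an isomorphism.
\end{defn}

For $A\in\FSmAlg_R$ we regard $A[[z]]=A[[z_1,\dots,z_l]]$ as an object with the ideal $(I,z_1,\dots,z_l)$. This includes $A$ itself.

\begin{lem}\label{lem:retract}
Every $(B,J)\in\PFSmAlg_R$ receives a weak equivalence $\phi\colon A\to B$ with $A\in\FSmAlg_R$. Any such $\phi$ has a left inverse, and it extends to a morphism $\psi\colon A[[z]]\to B$ which has a right inverse.
\end{lem}

\begin{proof}
Choose a lift $A$ of $B/J$. By formal smoothness and completeness, the isomorphism $\overline A\cong B/J$ lifts to morphisms in both directions. For any such lifts the composite $A\to B\to A$ is the identity on each $I^nA/I^{n+1}A$, so it is an automorphism. This proves that $\phi$ exists and has a left inverse.

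Define $\psi$ by sending the $z_i$ to generators of $J$, and put $B'=A[[z]]$, $J'=(I,z)$. Then $\psi(J'^n)=J^n$ for all $n\ge0$. Hence for $n\ge1$ the map
\[
B'/J'^{n+1}\to B'/J'^n\times_{B/J^n}B/J^{n+1}
\]
is surjective, and its kernel has square zero. Starting from $B/J\cong B'/J'$, formal smoothness of $B$ yields compatible maps $B\to B'/J'^n$ whose limit is a right inverse of $\psi$.
\end{proof}

So $B$ is a retract of some $A[[z]]$. In particular $B$ is $p$-torsion free and the $B$-modules $\Omega_B^j$ are finite projective.

The following form of the uniqueness of lifts takes the place of \cite[Prop.~3.1]{KT}. Its proof is a variant of the classical argument with products of embeddings, cf.~\cite{BdJ}.

\begin{prop}\label{prop:localisation}
For every cocomplete $\infty$-category $\cD$ the functor
\[
\bc^*\colon\Fun(\SmAlg_{\overline R},\cD)\to\Fun(\PFSmAlg_R,\cD)
\]
is fully faithful. Its essential image consists of the functors which invert weak equivalences.
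\end{prop}

\begin{proof}
The left adjoint $\bc_!$ sends $G$ to the functor whose value at $\overline A$ is the colimit of $G$ over the category $\cE$ of objects $(B,J)$ equipped with a map $B/J\to\overline A$. Let $\cE_0\subset\cE$ be the full subcategory where this map is an isomorphism.

Fix a lift $A$ of $\overline A$. For $B\in\cE$ the kernel of $B\otimes_RA\to\overline A$ is finitely generated, since $B/J\otimes_{\overline R}\overline A\to\overline A$ is a surjection of finitely presented algebras. The completion $\Phi(B)$ of $B\otimes_RA$ along this kernel is formally smooth, so we get a functor $\Phi\colon\cE\to\cE_0$. The natural maps $B'\to\Phi(B')\leftarrow A$ show that $\cE_0$ is weakly contractible. For fixed $B\in\cE$, the natural maps $B'\to\Phi(B')\leftarrow\Phi(B)$ show the same for the category of arrows $B\to B'$ with $B'\in\cE_0$. So $\cE_0$ is cofinal in $\cE$ \cite[Thm.~4.1.3.1]{HTT}.

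All morphisms of $\cE_0$ are weak equivalences. If $G$ inverts them, it follows that the unit $G\to\bc^*\bc_!G$ is an equivalence. As $\bc$ is essentially surjective, $\bc^*$ is conservative, and the triangle identity shows that the counit is an equivalence as well.
\end{proof}

\begin{rmk}
One cannot replace $\PFSmAlg_R$ by $\FSmAlg_R$ here. In fact, for $I=(\pi)\ne R$ with $\pi$ a non-zero divisor, the functor $\PSh(\FSmAlg_R)\to\PSh(\SmAlg_{\overline R})$ is not a localisation, as was expected in \cite[Rem.~3.2]{KT}. Otherwise restriction would be fully faithful on presheaves of spectra, so its image would be closed under extensions. The image contains $A\mapsto\Hom(A/\pi,\mathbb Q/\Z)$, so it would contain $A\mapsto\Hom(A/\pi^2,\mathbb Q/\Z)$. But this presheaf distinguishes the maps $T\mapsto0$ and $T\mapsto\pi$ from the completion of $R[T]$ to $R$.
\end{rmk}

\section{Truncated PD-de Rham cohomology}\label{sec:derham}

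For $(B,J)\in\PFSmAlg_R$ put
\[
\widehat F_r(B,J)=\lim_nF_r(B,J)/F_r^n(B,J),\qquad\widehat F_r\Omega^j_B=\widehat F_r(B,J)\otimes_B\Omega_B^j .
\]
The first inequality of Lemma~\ref{lem:nu}(4) shows that $\dd(F_r^{n+1}\Omega_B^j)\subset F_r^n\Omega_B^{j+1}$. So $\widehat F_r\Omega_B^*$ is a complex, functorially in $(B,J)$.

For $\alpha\in\N^l$ let $\nu_a(\alpha)$ be the maximum of $\sum_i\nu_{a_i}(\alpha_i)$ over all decompositions $a=a_1+\dots+a_l$ (and zero if $l=0$).

\begin{lem}\label{lem:series}
For $A\in\FSmAlg_R$ and $r\ge0$ we have
\[
\widehat F_r(A[[z]])=\prod_{\alpha\in\N^l}L_{r,\alpha}\,z^\alpha,\qquad
L_{r,\alpha}=\sum_{a=0}^rp^{-\nu_a(\alpha)}F_{r-a}(R,I)\,A\subset A[1/p].
\]
Moreover, $p^sF_r(R,I)\subset R$ for some $s$.
\end{lem}

\begin{proof}
Define $L^n_{r,\alpha}$ by the same formula with $F_{r-a}^{n-|\alpha|}(R,I)$ in place of $F_{r-a}(R,I)$. It equals $L_{r,\alpha}$ for $|\alpha|\ge n$. By Lemma~\ref{lem:generators}, the $A[[z]]$-module $F_r^n=F_r^n(A[[z]])$ is generated by the $L^n_{r,\alpha}z^\alpha$. As $L^n_{r,\alpha}$ increases with $\alpha$, we get $F_r^n\subset\prod_\alpha L^n_{r,\alpha}z^\alpha$. Together with $(z)^nF_r\subset F_r^n$ this gives
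\[
F_r/F_r^n=\prod_\alpha\bigl(L_{r,\alpha}/L^n_{r,\alpha}\bigr)z^\alpha .
\]
Some power of $I$ lies in $pR$, whereas $\nu_r(N)\le r\log_pN$. So \eqref{eq:estimate} proves the last assertion, and it shows that $L^n_{r,\alpha}$ tends to zero $p$-adically for fixed $\alpha$ and $n\to\infty$. Since $L^n_{r,\alpha}\supset I^nA$, these modules form a basis of open subgroups of the complete group $A[1/p]$. Hence $\lim_nL_{r,\alpha}/L^n_{r,\alpha}=L_{r,\alpha}$.
\end{proof}

By Lemmas~\ref{lem:series} and~\ref{lem:retract}, the maps $\widehat F_r\Omega_B^*\to\widehat F_{r+1}\Omega_B^*$ are injective for every $(B,J)$. We apply Deligne's d\'ecalage to this filtration.

\begin{defn}
For $d\ge0$ let $\dR_d(B,J)$ be the complex with terms
\[
\dR_d(B,J)^j=\bigl\{\omega\in\widehat F_{d-j}\Omega_B^j\ :\ \dd\omega\in\widehat F_{d-j-1}\Omega_B^{j+1}\bigr\}.
\]
\end{defn}

There are natural inclusions $\dR_d\subset\dR_{d+1}$ and products $\dR_d\otimes\dR_{d'}\to\dR_{d+d'}$.

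\begin{prop}\label{prop:poincare}
\leavevmode
\begin{enumerate}
\item For $A\in\FSmAlg_R$ we have $\tau^{\le d}\Omega_A^*\subset\dR_d(A)\subset\Omega_A^*[1/p]$. If $c\,F_d(R,I)\subset R$, then $c\,\dR_d(A)\subset\tau^{\le d}\Omega_A^*$.
\item The functor $\dR_d$ sends weak equivalences to quasi-isomorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This follows from $\widehat F_r(A)=F_r(R,I)A$ and $\widehat F_{-1}=0$.

(2) Consider first the map $A\to A[[z]]$. By Lemma~\ref{lem:series}, an element of $\widehat F_r\Omega^*_{A[[z]]}$ is a formal sum of terms $\eta\,z^\alpha\,\dd z_S$ with $S\subset\{1,\dots,l\}$ and $\eta\in L_{r,\alpha}\Omega_A^*$. Give such a term the multidegree $w=\alpha+1_S$, where $1_S$ is the indicator vector of $S$. The differential preserves multidegrees. Let $h$ be zero in multidegree $0$. In multidegree $w\ne0$ let $h$ be the contraction with $w_i^{-1}z_i\,\partial/\partial z_i$, where $i$ is the first index with $w_i\ne0$. Cartan's formula gives
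\[
\dd h+h\dd=\id-\varepsilon,
\]
where $\varepsilon$ is the projection to multidegree $0$.

The operator $h$ kills our term unless $i\in S$. In that case it produces $\pm(\alpha_i+1)^{-1}\eta\,z_iz^\alpha\,\dd z_{S\setminus\{i\}}$. So the second inequality of Lemma~\ref{lem:nu}(4) shows that $h(\widehat F_r\Omega^j)\subset\widehat F_{r+1}\Omega^{j-1}$. For $\omega\in\dR_d(A[[z]])^j$ we find
\[
h\omega\in\widehat F_{d-j+1}\Omega^{j-1},\qquad\dd h\omega=\omega-\varepsilon\omega-h\dd\omega\in\widehat F_{d-j}\Omega^j .
\]
Thus $h$ preserves $\dR_d(A[[z]])$, and $\dR_d(A)\to\dR_d(A[[z]])$ is a homotopy equivalence.

By Lemma~\ref{lem:retract}, a weak equivalence $A\to B$ with $A\in\FSmAlg_R$ now induces a map on the cohomology of $\dR_d$ which is both injective and surjective. For an arbitrary weak equivalence $B\to B'$, choose such a map $A\to B$ and apply this to $A\to B$ and $A\to B'$.
\end{proof}

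\section{Crystalline cohomology without divided powers}\label{sec:cris}

By Propositions~\ref{prop:localisation} and~\ref{prop:poincare}(2), the functor $\dR_d$ comes from an essentially unique functor $\SmAlg_{\overline R}\to\D(R)$. Its values lie in non-negative cohomological degrees.

\begin{defn}
We denote by
\[
\Cris_d\colon\Sm_{\overline R}^\op\to\D(R)
\]
the Zariski sheaf associated with this presheaf on smooth affine $\overline R$-schemes.
\end{defn}

For $X\in\fSm_R$ let $\dR_{d,X}\subset\Omega_X^*[1/p]$ be the complex of sheaves associated with $\Spf A\mapsto\dR_d(A)$. Sheafification commutes with restriction to the open subsets of $X$, so there is an equivalence
\begin{equation}\label{eq:lift}
\Cris_d(\overline X)\simeq R\Gamma(X,\dR_{d,X}),
\end{equation}
natural in $X$. If $c\,F_d(R,I)\subset R$, Proposition~\ref{prop:poincare}(1) provides natural maps
\begin{equation}\label{eq:iota}
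R\Gamma(X,\tau^{\le d}\Omega_X^*)\xrightarrow{\ \iota\ }\Cris_d(\overline X)\xrightarrow{\ \iota_c\ }R\Gamma(X,\tau^{\le d}\Omega_X^*)
\end{equation}
whose composites in both orders are multiplication by $c$. By Lemma~\ref{lem:series} we may take for $c$ a power of $p$. Hence $\iota$ induces isomorphisms
\[
H^i_\dR(X/R)[1/p]\xrightarrow{\sim}H^i(\Cris_d(\overline X))[1/p]\qquad(i\le d).
\]
For $f\colon\overline X\to\overline Y$ we define $f^*$ by transporting $\Cris_d(f)$ along these isomorphisms. If $f$ lifts, then $f^*$ is the pullback along any lift. By Proposition~\ref{prop:localisation} the inclusions and products of the $\dR_d$ pass to the $\Cris_d$. So $f^*$ does not depend on $d\ge i$, and it respects cup products.

\begin{proof}[Proof of Theorem~\ref{thm:denominators}, (1)$\Rightarrow$(2)$\Rightarrow$(3)]
The map $cf^*$ is induced by $\iota_c\circ\Cris_d(f)\circ\iota$. The second implication is trivial.
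\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}, (1)$\Rightarrow$(2)$\Rightarrow$(3)]
Assume (1). Then $F_d(R,I)=R$ by Lemma~\ref{lem:criterion}. If $I$ is an ideal of definition, then $\iota$ is an equivalence, which proves (2).

In general we have $x^p\in pR$ for all $x\in I$, so $I$ is the filtered union of the ideals of definition $I_0\subset I$. The category $\SmAlg_{\overline R}$ is the filtered colimit of the categories $\SmAlg_{R/I_0}$. For $I_0\subset I_1$ and an object $(B,J)$ relative to $I_0$ we have a map $\dR_d(B,J)\to\dR_d(B,J+I_1B)$. These maps are natural and strictly transitive in the ideal. They are quasi-isomorphisms, since both sides invert weak equivalences and equal $\tau^{\le d}\Omega_A^*$ on $A\in\FSmAlg_R$. By Proposition~\ref{prop:localisation} they define an object of
\[
\lim_{I_0}\Fun(\SmAlg_{R/I_0},\D(R))\simeq\Fun(\SmAlg_{\overline R},\D(R))
\]
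whose restriction to $\FSmAlg_R$ is $\tau^{\le d}\Omega^*$. Sheafifying as before gives (2). Finally, (3) follows from (2) by taking $H^d$.
\end{proof}

\section{Comparison}\label{sec:comparison}

Suppose first that the ideal of definition $I$ is a PD-ideal. Let $\BCris(\overline X)=\lim_nR\Gamma_\cris(\overline X/(R/p^n))$ be Berthelot's crystalline cohomology. In the setting of Kerz and Tamme it agrees with their functor $\Cris$ \cite[Prop.~7.2]{KT}.

\begin{prop}\label{prop:berthelot}
For $\overline X\in\Sm_{\overline R}$ there is a natural map $\Cris_d(\overline X)\to\BCris(\overline X)$. It is an isomorphism on $H^i$ for $i\le d$, and an equivalence if $\overline X$ has relative dimension at most $d$.
\end{prop}

\begin{proof}
For $(B,J)\in\PFSmAlg_R$ let $P$ be the $p$-completed PD-envelope of $J$ relative to $(R,I)$. Berthelot's comparison theorem gives a natural equivalence $\BCris(B/J)\simeq P\otimes_B\Omega_B^*$; see \cite[Thm.~V.2.3.2]{Berthelot}, \cite{BdJ} and \cite[\S 7]{KT}. For $B=A[[z]]$ the ring $P$ is a completed PD-polynomial algebra over $A$. By Lemma~\ref{lem:retract} it is therefore $p$-torsion free for every $B$.

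By Lemma~\ref{lem:nu}(1) the map $B[1/p]\to P[1/p]$ sends $F_r(B,J)$ into $P$. A power of $J$ maps into $pP$, so by \eqref{eq:estimate} this map extends to $\widehat F_r(B,J)$. We obtain a natural map $\dR_d(B,J)\to P\otimes_B\Omega_B^*$, and by Proposition~\ref{prop:localisation} a map of sheaves $\Cris_d\to\BCris$. On an affine open with a lift $U$ it is given by $\tau^{\le d}\Omega_U^*\to\Omega_U^*$. Both assertions follow.
\end{proof}

Now let $V$, $\pi$, $e$, $k$ and $W$ be as in the introduction, and define $\kappa$ by the formula in Theorem~\ref{thm:dvr}. Lemma~\ref{lem:generators} gives
\begin{equation}\label{eq:kappa}
F_d(V,(\pi))=\pi^{-\kappa}V .
\end{equation}

\begin{prop}\label{prop:BO}
For $X\in\fSm_V$ there is a natural isomorphism
\[
\rho\colon H^d_\dR(X/V)[1/p]\xrightarrow{\sim}H^d_\cris(X_k/W)\otimes_WV[1/p]
\]
under which the maps $f^*$ correspond to the crystalline pullbacks. Both $\pi^\kappa\rho$ and $\pi^\kappa\rho^{-1}$ are induced by natural maps of the integral cohomology groups, and these are mutually inverse if $\kappa=0$. For proper $X$, the map $\rho$ is the Berthelot--Ogus isomorphism.
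\end{prop}

\begin{proof}
We indicate the base pair by a superscript. For $(B,J)\in\PFSmAlg_W$ consider the natural map
\[
\gamma\colon\dR_d(B,J)\otimes_WV\to\dR_d(B\otimes_WV,(J,\pi)).
\]
It is injective, and its cokernel is killed by $\pi^\kappa$. For $B=A[[z]]$ this follows from Lemma~\ref{lem:series} and \eqref{eq:kappa}, and the general case follows by Lemma~\ref{lem:retract}. Put $\gamma'=\gamma^{-1}\circ\pi^\kappa$. By Proposition~\ref{prop:localisation} we get natural maps
\[
\gamma\colon\Cris_d^{W,p}(X_k)\otimes_WV\rightleftarrows\Cris_d^{V,\pi}(X_k)\colon\gamma'
\]
whose composites are multiplication by $\pi^\kappa$. Using Proposition~\ref{prop:berthelot} for $(W,p)$, define $\rho=\gamma^{-1}\iota$. Then $\pi^\kappa\rho=\gamma'\iota$ and $\pi^\kappa\rho^{-1}=\iota_{\pi^\kappa}\gamma$. This proves everything except the last assertion.

For a smooth $V/p$-scheme $X_1$ with special fibre $X_k$, enlarging the ideal gives a map $\Cris_d^{V,p}(X_1)\to\Cris_d^{V,\pi}(X_k)$. Composing with $\gamma^{-1}$ we obtain
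\[
\rho_{X_1}\colon H^d_\cris(X_1/V)[1/p]\to H^d_\cris(X_k/W)\otimes_WV[1/p].
\]
This map is natural in $X_1$, and it equals $\rho$ for $X_1=X\otimes V/p$. For a constant scheme $X_1=X_k\otimes_kV/p$ it is inverse to the base change isomorphism. If $p^n\ge e$, the target of the $n$-fold relative Frobenius of any $X_1$ is constant. As the relative Frobenius of $X_k$ is an isomorphism on rational crystalline cohomology, naturality expresses $\rho^{-1}$ through these two Frobenius maps and the base change isomorphism. This expression is the construction of \cite[\S 2]{BO}.
\end{proof}

\section{Integration over simplices}\label{sec:integration}

To prove the converse statements we have to find the integrals \eqref{eq:dirichlet} in the cohomology of smooth schemes. We assemble the simplices of \cite{KT} into an affine bundle, a rescaled form of Jouanolou's device.

Fix $\pi\in R$ and $m,t\ge1$. Let $X\in\fSm_R$ be equipped with a finite morphism $(x_0:\dots:x_m)\colon X\to\PP^m$. For non-empty $\sigma\subset[m]$ let $U_\sigma=\Spf A_\sigma$ be the open subset where $x_i\ne0$ for all $i\in\sigma$. Then
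\[
H^m(X,\cO)=A_{[m]}\Big/\sum_iA_{[m]\setminus\{i\}} .
\]
Let $q\colon Z\to X$ be the $p$-adic formal scheme of tuples $(\ell_0,\dots,\ell_m)$ of sections of $\cO_X(-t)$ satisfying
\[
T_0+\dots+T_m=\pi,\qquad\text{where }T_i=x_i^t\ell_i .
\]
Over $U_i$ it is an affine space with coordinates $z_j=x_i^t\ell_j$ for $j\ne i$, and the coordinate changes are affine linear. Modulo $\pi$ it has the section $\ell=0$. We consider two kinds of forms over $U_\sigma$:
\begin{itemize}
\item[(a)] forms on $q^{-1}(U_\sigma)$ which are polynomial in the fibre coordinates;
\item[(b)] if $\pi$ lies in the ideal of definition $I$, elements of $\dR_m(B_\sigma,J_\sigma)$, where $B_\sigma\cong A_\sigma[[z]]$ is the completion of $\cO(q^{-1}U_\sigma)$ along the section $\ell=0$ over $\overline R$.
\end{itemize}

Let $\tau=\{i_0<\dots<i_s\}\subset[m]$ and let $\eta$ be an $s$-form over $U_\sigma$. We define
\[
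\int_\tau\eta\in A_{\sigma\cup\tau}[1/p]
\]
as follows. Restrict $\eta$ to the locus over $U_{\sigma\cup\tau}$ where $\ell_i=0$ for $i\notin\tau$. This is the simplex $\sum_{i\in\tau}T_i=\pi$. Pass to forms relative to $X$, and integrate $A_{\sigma\cup\tau}$-linearly by the rule
\[
\int_\tau T^\beta\,\dd T_{i_1}\cdots\dd T_{i_s}=\frac{\beta!}{(|\beta|+s)!}\,\pi^{|\beta|+s},\qquad\beta\in\N^\tau .
\]
For forms of type (a) this is well defined and satisfies Stokes' formula
\[
\int_\tau\dd\eta=\sum_{a=0}^s(-1)^a\int_{\tau\setminus\{i_a\}}\eta .
\]
Indeed, both claims are polynomial identities in $\pi$ with rational coefficients, and for real $\pi>0$ the rule is Dirichlet's formula for the usual integral. In case (b), Lemma~\ref{lem:periods}(1) shows that termwise integration converges on $\Omega^s_{B_\sigma}$, and that the integrals of elements of $J_\sigma^N\Omega^s_{B_\sigma}$ are divisible by a power of $p$ whose exponent grows linearly in $N$. By \eqref{eq:estimate}, the integral and Stokes' formula extend by continuity to $\widehat F_r\Omega^*_{B_\sigma}$.

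Let $C$ be the total complex of the ordered \v Cech complex of forms of type (a), or of type (b). Its differential in \v Cech degree $j$ is $D=\delta+(-1)^j\dd$. Define
\[
\lambda\colon C^m\to H^m(X,\cO)[1/p],\qquad\lambda(\theta)=\sum_{j=0}^m\int_{\{j,\dots,m\}}\theta_{[j]} .
\]
Write $\pr\colon H^m_\dR(X/R)\to H^m(X,\cO)$ for the canonical projection.

\begin{lem}\label{lem:lambda}
The map $\lambda$ vanishes on coboundaries. For an $m$-cocycle $\xi$ on $X$ we have $\lambda(q^*\xi)=\pr(\xi)$. For a global $m$-form $\eta$, viewed as a cochain of \v Cech degree zero, we have $\lambda(\eta)=\int_{[m]}\eta$.
\end{lem}

\begin{proof}
In the last two assertions only the term $j=m$, respectively $j=0$, contributes. For the first one let $\theta=D\eta$, so that
\[
\theta_{[j]}=\sum_{i=0}^j(-1)^i\eta_{[j]\setminus\{i\}}+(-1)^j\dd\eta_{[j]},
\]
where $\eta_\emptyset=0$ and $\eta_{[m]}=0$. Put $u_j=\int_{\{j+1,\dots,m\}}\eta_{[j]}$ for $0\le j<m$, and $u_{-1}=u_m=0$. Integrate $\theta_{[j]}$ over $\{j,\dots,m\}$ and apply Stokes' formula. Every term in which an index $i\ne j$ has been omitted lies in $A_{[m]\setminus\{i\}}[1/p]$, so its class is zero. What remains is $(-1)^j(u_{j-1}+u_j)$, and these expressions add up to zero.
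\end{proof}

\section{Optimality}\label{sec:optimality}

In the next two propositions we fix $m\ge1$ and $b\in\N^{m+1}$, and we put
\[
N=|b|+m,\qquad\varpi=\frac{b!}{N!}\,\pi^N\in R[1/p].
\]
We also fix an elliptic curve $E$ over $\Z_p$ with ordinary reduction. The first example is a monomial deformation of a Fermat hypersurface, a type of family familiar from the work of Dwork and Katz.

\begin{prop}\label{prop:fermat}
Let $I$ be an ideal of definition, $\pi\in I$ and $s\ge0$. There are smooth hypersurfaces $X,Y\subset\PP^{m+1}_R$ with $\overline X=\overline Y$, a class $\omega\in H^m_\dR(Y/R)$ and a linear form $\mu\colon H^m(X,\cO)\to R$ such that the identity $f\colon\overline X\to\overline Y$ satisfies
\[
\mu(\pr f^*\omega)\in\Z_p^\times\,\varpi+p^sR .
\]
One can take $Y$ to be defined over $\Z_p$.
\end{prop}

\begin{proof}
Let $w$ be a power of $p$ which exceeds all $b_i$. Let $n\ne p$ be a prime with $n>(N+1)(N+w)$, to be taken large. The numbers $n(b_i+1)/(N+1)$ add up to $n$. Round them up or down to integers $u_i$ with sum $n$. Then $0<u_i<n$. Put $g=x_0^{u_0}\cdots x_m^{u_m}$ and
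\[
Y\colon\ y^n=\sum_{i=0}^mx_i^n,\qquad X\colon\ y^n=\sum_{i=0}^mx_i^n+\pi g .
\]
Both are smooth, since $p\nmid n$ and $\pi$ is topologically nilpotent, and both are finite over $\PP^m$. Put $j=n-(m+1)w$, so that $0<j<n$. In the coordinates $v_i=x_i/y$ let
\[
\omega=(v_0\cdots v_m)^{w-n}\,\dd(v_1^n)\cdots\dd(v_m^n).
\]
Up to a unit this is the Poincar\'e residue attached to the monomial $y^{j-1}(x_0\cdots x_m)^{w-1}$ of degree $n-m-2$. So $\omega$ is a regular form of top degree on $Y$.

We apply Section~\ref{sec:integration} to $X$, with $t=n$ and forms of type (b). The functions $g\ell_i$ lie in $J_\sigma$, and $\sum_ix_i^n(1+g\ell_i)=y^n$ on $Z$. Hence
\[
x_i\mapsto x_i(1+g\ell_i)^{1/n},\qquad y\mapsto y
\]
defines a compatible family of morphisms $h^*\colon\cO_Y(U_\sigma)\to B_\sigma$. Like $q^*\colon A_\sigma\to B_\sigma$, they induce the identity after applying $\bc$. By Proposition~\ref{prop:poincare}(2), $h^*\omega$ is cohomologous to $q^*\xi$ for a cocycle $\xi$ in the \v Cech complex of the $\dR_m(A_\sigma)$, and by the construction of $\Cris_m$ this cocycle represents $f^*\omega$. Lemma~\ref{lem:lambda} gives $\pr f^*\omega=\int_{[m]}h^*\omega$.

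Relative to $X$ we have $h^*\dd(v_i^n)=gy^{-n}\dd T_i$, and therefore
\[
h^*\omega=y^jg^m\prod_{i=0}^mx_i^{w-n}\bigl(1+gT_i/x_i^n\bigr)^{w/n-1}\,\dd T_1\cdots\dd T_m
\]
over $U_{[m]}$. It suffices to check this where $y\ne0$, as $y$ is a non-zero divisor modulo $p$. Expanding and integrating, we obtain
\begin{equation}\label{eq:expansion}
\pr f^*\omega=\sum_{\beta\in\N^{m+1}}\ \prod_i\binom{w/n-1}{\beta_i}\cdot\frac{\beta!\,\pi^{|\beta|+m}}{(|\beta|+m)!}\cdot y^jx^{\alpha(\beta)},
\end{equation}
where $\alpha(\beta)_i=w-n(\beta_i+1)+(|\beta|+m)u_i$.

The monomials $y^ax^\alpha$ of total degree zero with $0\le a<n$ and $\alpha\in\Z^{m+1}$ form a topological basis of $A_{[m]}$, and those with $\alpha_i\ge0$ form one of $A_{[m]\setminus\{i\}}$. For all $i$ we have
\[
\alpha(b)_i<w+N-n(b_i+1)/(N+1)<0 .
\]
So taking the coefficient of $y^jx^{\alpha(b)}$ defines a linear form $\mu$ on $H^m(X,\cO)$.

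If $\alpha(\beta)=\alpha(b)$, then $n(\beta-b)=(|\beta|-|b|)u$, so the prime $n$ divides $|\beta|-|b|$. Hence $\beta=b$ or $|\beta|\ge n$. By Lemma~\ref{lem:periods}(1), the coefficients in \eqref{eq:expansion} with $|\beta|\ge n$ lie in $p^sR$ once $n$ is large. Finally, $(1+T)^{w/n}\equiv1$ modulo $(p,T^w)$, so that $\binom{w/n-1}{b_i}\equiv(-1)^{b_i}$ modulo $p$. Thus the term $\beta=b$ contributes an element of $\Z_p^\times\varpi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denominators}, (3)$\Rightarrow$(1)]
By Lemma~\ref{lem:periods}(2), every generator of $F_d(R,I)$ is an $R$-multiple of a product $\prod_i\varpi_i$, where $\varpi_i$ is attached as above to some $\pi_i\in I$ and some multi-index in $\N^{m_i+1}$, with $\sum_im_i\le d$. Choose $X_i$, $Y_i$, $\omega_i$, $\mu_i$ as in Proposition~\ref{prop:fermat}. Add $d-\sum_im_i$ further factors $X_i=Y_i=E_R$, with $\omega_i\in H^1_\dR(E_R/R)$ and $\mu_i$ such that $\mu_i(\pr\omega_i)=1$.

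Put $X=\prod X_i$ and $Y=\prod Y_i$. Let $\omega$ be the exterior product of the $\omega_i$, and let $\mu=\bigotimes\mu_i$ on $H^d(X,\cO)$. Since $f^*$ is functorial and multiplicative, $\mu(\pr f^*\omega)$ lies in $\Z_p^\times\prod_i\varpi_i+R$ for large $s$. By (3) we have $c\,\mu(\pr f^*\omega)\in R$. Hence $c\prod_i\varpi_i\in R$.
\end{proof}

The second example makes no reference to the maps $f^*$. It rests on the fact that classes of slope zero become highly divisible on affine schemes, a phenomenon which also appears in \cite{ES}. Let $X=E_R^m$, with the finite morphism $E^m\to(\PP^1)^m\to\mathrm{Sym}^m\PP^1=\PP^m$.

\begin{prop}\label{prop:bundle}
Let $\pi\in R$ be arbitrary and let $t$ be sufficiently large. If $q^*\colon H^m_\dR(X/R)\to H^m_\dR(Z/R)$ has an $R$-linear left inverse $\phi$, then $\varpi\in R$.
\end{prop}

\begin{proof}
We use forms of type (a), and give weight one to the $z_j$ and $\dd z_j$. Having weight at most $N$ is independent of the chart, so we get a subcomplex $C_N\subset C$. It contains the \v Cech--de Rham complex $C_0$ of $X$, and the definition of the integral shows that
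\begin{equation}\label{eq:bounded}
N!\,\lambda(C_N^m)\subset H^m(X,\cO).
\end{equation}
Over each $U_\sigma$, the cohomology of the part of weight $a\ge1$ in a fixed chart is killed by $a$, by Cartan's formula. So the cohomology of $C_N/C_0$ is killed by $M=(N!)^{m+1}$. As $H^{m+1}(C_0)=H^{m+1}_\dR(X/R)$ is a free $R$-module, it follows that the $p$-power torsion of $H^{m+1}(C_N)$ is killed by $M$. Note that $M$ does not depend on $t$.

Choose $s$ with $p^s\in N!\,M\,\Z_p$. Let $g$ be a regular function on the open subscheme $x_0\cdots x_m\ne0$ of the $\Z_p$-scheme $E^m$ whose class generates $H^m(E^m,\cO)\cong\Z_p$. Since $E$ is ordinary, the Frobenius is bijective on $H^m(E^m_{\mathbb F_p},\cO)$. So the class of $g^{p^s}$ is again a generator. Put
\[
\eta=g^{p^s}\,T^b\,\dd T_1\cdots\dd T_m,\qquad\zeta=g^{p^s-1}\,\dd g\;T^b\,\dd T_1\cdots\dd T_m .
\]
Over $U_i$ we have $T_j=(x_j/x_i)^tz_j$ for $j\ne i$, so the form $\dd T_1\cdots\dd T_m=\pm\prod_{j\ne i}\dd T_j$ is divisible by $\prod_{j\ne i}(x_j/x_i)^{t-1}$. For large $t$ this cancels the poles of $g^{p^s}$ and $g^{p^s-1}\dd g$. Then $\eta$ and $\zeta$ are global forms on $Z$ of weight at most $N$, and $D\eta=p^s\zeta$.

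Thus $\zeta$ is a cocycle with torsion class, and we can write $M\zeta=D\epsilon$ with $\epsilon\in C_N^m$. The cochain $\theta=\eta-p^sM^{-1}\epsilon$ is a cocycle in $C_N$. In $H^m(C_N)$ we have $M\theta=q^*\xi$ for some $\xi\in H^m_\dR(X/R)$. Mapping to $H^m_\dR(Z/R)$ and applying $\phi$ gives $\xi=M\phi(\theta)$. By Lemma~\ref{lem:lambda} it follows that $\lambda(\theta)=\pr\phi(\theta)$ lies in $H^m(X,\cO)$. By \eqref{eq:bounded} and the choice of $s$, the same holds for $\lambda(\eta)=\varpi\,g^{p^s}$. Hence $\varpi\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}, (3)$\Rightarrow$(1)]
Let $\pi\in I$ and $1\le m\le d$. The morphism $q\times\id\colon Z\times E^{d-m}\to X\times E^{d-m}$ has a section over $\overline R$. By (3) it induces a split injection on $H^d_\dR$. By the K\"unneth formula, this injection contains the map $q^*$ on $H^m_\dR$ as a direct summand. So Proposition~\ref{prop:bundle} shows that $\varpi\in R$ for all $b\in\N^{m+1}$. By Lemma~\ref{lem:periods}(2) we get $\pi^n\in p^{\nu_d(n)}R$ for all $n$, and $\nu_d(n)=v_p(n!)$ for $n\le pd$.
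\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dvr}]
(1) For $(V,(\pi))$, condition (1) of Theorem~\ref{thm:descent} says that $n\ge e\,v_p(n!)$ for all $n\le pd$. This holds for all $n$ if $e\le p-1$, and it fails for $n=p$ if $e>p$. If $e=p$, it holds for $n<p^2$ and fails for $n=p^2$. When the condition holds, we have $\kappa=0$ by Lemma~\ref{lem:criterion} and \eqref{eq:kappa}, and Proposition~\ref{prop:BO} gives the integral isomorphism.

(2) The exponent $\kappa$ suffices by Proposition~\ref{prop:BO}. Suppose that $\kappa>0$ and put $c=\pi^{\kappa-1}$. By \eqref{eq:kappa}, the proof of Theorem~\ref{thm:denominators} yields smooth projective $X$ and $Y$ of relative dimension $d$ with $X_k=Y_k$, such that $cf^*$ does not respect the lattices. Moreover $Y$ is defined over $\Z_p$. By construction, the map $\rho_Y$ is then the base change of the integral comparison isomorphism over $W$. As $\rho_X^{-1}=f^*\rho_Y^{-1}$, the map $c\rho_X^{-1}$ does not respect the lattices.
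\end{proof}

\end{document}
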